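\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\hyp}[3]{{}_2F_1\left(\genfrac{}{}{0pt}{}{#1}{#2}\,\bigg|\,#3\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Sums of squares and a differential equation]{Sums of squares, products of Bessel functions, and a differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt, Dixit, Kim, and Zaharescu transformed a series containing the sum of squares function $r_k(n)$ and a product $I_\nu K_\nu$ of Bessel functions into a series of hypergeometric functions. We give a short proof of their theorem for the full range of its parameters. After normalization, the two sides satisfy the same differential equation term by term, and the theta transformation shows that they have the same initial values. No Vorono\"{\i} summation formula, Riesz sum, or Hankel transform is needed.
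\end{abstract}

\maketitle

\section{Introduction}

Series of Bessel functions with arithmetical coefficients have accompanied the circle problem for more than a century. Write $r_k(n)$ for the number of points of $\mathbb{Z}^k$ at distance $\sqrt n$ from the origin, so that $r_k(0)=1$, and write $I_\nu$ and $K_\nu$ for the modified Bessel functions. A basic example is the identity
\begin{equation}\label{popov}
\sum_{n=0}^{\infty}r_k(n)n^{\nu/2}K_{\nu}(2\pi\sqrt{n\b})
=\frac{\b^{\nu/2}\G(\nu+\frac k2)}{2\pi^{\nu+k/2}}
\sum_{n=0}^{\infty}\frac{r_k(n)}{(n+\b)^{\nu+k/2}},
\end{equation}
in which $\b>0$, $\Re(\nu)>0$, and the term $n=0$ on the left is read as a limit. Hardy \cite[eq.~(2.12)]{hardy} used the case $k=2$, $\nu=\frac12$. Dixon and Ferrar \cite[eq.~(3.12)]{df} treated $k=2$, and the formula for general $k$ is due to Popov \cite[eq.~(6)]{popov}. Berndt \cite{III} extended it to Dirichlet series satisfying Hecke's functional equation.

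For $k=2$, Popov \cite[eq.~(10)]{popov} also announced a version with two parameters, in which a product $I_\nu K_\nu$ takes the place of $K_\nu$. Berndt, Dixit, Kim, and Zaharescu, from whose paper we take this history, proved it and extended it to all $k\ge2$. Their main result \cite[Thm.~1.6]{bdkz} is the following.

\begin{theorem}\label{main}
Let $k\geq2$ be an integer, $\Re(\nu)>0$, and $\Re(\sqrt\a)\geq\Re(\sqrt\b)>0$. Then
\begin{align}\label{maineq}
&\sum_{n=1}^{\infty}r_k(n)I_{\nu}(\pi(\sqrt{n\a}-\sqrt{n\b}))K_{\nu}(\pi(\sqrt{n\a}+\sqrt{n\b}))
=-\frac{1}{2\nu}\left(\frac{\sqrt{\a}-\sqrt{\b}}{\sqrt{\a}+\sqrt{\b}}\right)^{\nu}\\
&+\frac{\G(\nu+\frac k2)}{\pi^{k/2}2^{k-1}\G(\nu+1)}
\sum_{n=0}^{\infty}\frac{r_k(n)}{\sqrt{n+\a}\sqrt{n+\b}}
\left(\frac{\sqrt{n+\a}-\sqrt{n+\b}}{\sqrt{n+\a}+\sqrt{n+\b}}\right)^{\nu}\notag\\
&\times\left(\frac{1}{\sqrt{n+\a}}+\frac{1}{\sqrt{n+\b}}\right)^{k-2}
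\hyp{\nu+1-\frac k2,\,1-\frac k2}{\nu+1}{\left(\frac{\sqrt{n+\a}-\sqrt{n+\b}}{\sqrt{n+\a}+\sqrt{n+\b}}\right)^{2}}.\notag
\end{align}
\end{theorem}

Throughout, all functions take their principal values, and $0^\nu=0$. In particular, ${}_2F_1$ denotes the hypergeometric series continued analytically to $\mathbb{C}\setminus[1,\infty)$.

We know of two earlier proofs. The one in \cite{bdkz} derives a Vorono\"{\i} summation formula for $r_k(n)$ from an $L^2$ theorem of Guinand. It then inserts a Hankel transform evaluated by Koshliakov \cite{kosh}, and computes two further integrals to obtain the terms $n=0$. Later, Berndt, Dixit, Gupta, and Zaharescu \cite{bdgz} proved a generalization to Dirichlet series of Hecke's type. They start from the Riesz sum identity of Chandrasekharan and Narasimhan \cite{cn} and apply the Hankel inverse of Koshliakov's formula. Thus both proofs rest on an arithmetical expansion in $J$-Bessel functions, together with a quoted integral that turns $I_\nu K_\nu$ into ${}_2F_1$ or conversely.

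Our proof needs neither ingredient. In \cite{bdkz}, the identity \eqref{popov} is recovered from Theorem \ref{main} by letting $\a\to\b$. We show that this limiting case, which takes only a few lines to prove, already forces the whole theorem. To set this up, let
\begin{equation}\label{uv}
\Omega:=\bigl(\mathbb{C}\setminus(-\infty,0]\bigr)^2,\qquad
u:=\sqrt\a+\sqrt\b,\qquad v:=\sqrt\a-\sqrt\b.
\end{equation}
We use both $(\a,\b)$ and $(u,v)$ as coordinates on $\Omega$. In the latter, $\Omega$ is the convex region $\Re(u)>|\Re(v)|$. This inequality excludes $v^2/u^2\in[1,\infty)$, and so
\begin{equation}\label{R}
R(\a,\b):=u^{-2\nu-k}\,\hyp{\nu+\frac k2,\,\frac k2}{\nu+1}{\frac{v^2}{u^2}}
\end{equation}
is analytic on $\Omega$. Since $z^{-\nu}I_\nu(z)$ extends to an entire function, the same is true of
\begin{equation}\label{L}
L_0(\a,\b):=\frac{u^{-2\nu}}{2\nu},\qquad
L_n(\a,\b):=\frac{I_\nu(\pi v\sqrt n)}{v^\nu}\cdot\frac{K_\nu(\pi u\sqrt n)}{u^\nu}\quad(n\geq1).
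\end{equation}
We prove Theorem \ref{main} in the following normalized form, which is symmetric in $\a$ and $\b$ and also allows $k=1$.

\begin{theorem}\label{sym}
Let $k\geq1$ be an integer and $\Re(\nu)>0$. For all $(\a,\b)\in\Omega$,
\begin{equation}\label{symeq}
\sum_{n=0}^\infty r_k(n)L_n(\a,\b)
=\frac{2^{k-1}\G(\nu+\frac k2)}{\pi^{k/2}\G(\nu+1)}\sum_{n=0}^\infty r_k(n)R(n+\a,n+\b).
\end{equation}
\end{theorem}

The key observation is that every term on either side of \eqref{symeq} satisfies
\begin{equation}\label{pde}
B_uf=B_vf,\qquad\text{where}\quad B_z:=\p_z^2+\frac{2\nu+1}{z}\,\p_z,
\end{equation}
and that an analytic solution of \eqref{pde} is determined by its values on the diagonal $\a=\b$. This equation and its uniqueness property are classical. It is a form of the Euler--Poisson--Darboux equation, and it defines the generalized translation of Delsarte \cite{delsarte} and Levitan \cite{levitan}; see \cite{ss} for its history. The derivation of \eqref{popov} from the theta transformation is also classical. Our contribution is to combine these facts into a proof of Theorem \ref{main}, and we prove each of them below.

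Section \ref{prelim} lists the textbook formulas that we quote and proves one lemma on \eqref{pde}. Theorem \ref{sym} is established in Section \ref{proofsym} and rewritten as Theorem \ref{main} in Section \ref{proofmain}. Two remarks close the paper in Section \ref{conclusion}.

\section{Preliminary Results}\label{prelim}

From now on, $\nu$ is fixed with $\Re(\nu)>0$. The $k$th power of Jacobi's theta transformation \cite[eq.~20.7.32]{nist} reads
\begin{equation}\label{theta}
\sum_{n=0}^\infty r_k(n)e^{-\pi n/t}=t^{k/2}\sum_{n=0}^\infty r_k(n)e^{-\pi nt},\qquad t>0.
\end{equation}
The trivial bound $\sum_{n\leq x}r_k(n)\leq(2\sqrt x+1)^k$ shows that
\begin{equation}\label{conv}
\sum_{n=1}^\infty r_k(n)n^{-\Re(\nu)-k/2}<\infty.
\end{equation}

Bessel's equation \cite[eq.~10.25.1]{nist} says that
\begin{equation}\label{ode}
B_zy=y\qquad\text{for}\quad y=z^{-\nu}I_\nu(z)\quad\text{and}\quad y=z^{-\nu}K_\nu(z).
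\end{equation}
The entire function $z^{-\nu}I_\nu(z)$ equals $2^{-\nu}/\G(\nu+1)$ at $z=0$ and is $O(e^{|\Re(z)|})$ on $\mathbb{C}$ \cite[eqs.~10.25.2, 10.32.2]{nist}. For $\Re(z)>0$, we have \cite[eq.~10.32.9]{nist}
\begin{equation}\label{K}
K_\nu(z)=\frac12\int_0^\infty t^{\nu-1}e^{-z(t+1/t)/2}\,dt,
\end{equation}
whence $K_\nu(z)=O(e^{-\Re(z)})$ in each half-plane $\Re(z)\geq\delta>0$. Lastly, Euler's transformation \cite[eq.~15.8.1]{nist} is
\begin{equation}\label{euler}
\hyp{a,\,b}{c}{z}=(1-z)^{c-a-b}\,\hyp{c-a,\,c-b}{c}{z},\qquad z\notin[1,\infty).
\end{equation}

By a \emph{solution} we mean an analytic function on $\Omega$ that satisfies \eqref{pde} wherever $v\neq0$. A locally uniformly convergent series of solutions is a solution, since it may be differentiated termwise. We shall repeatedly use the rule
\begin{equation}\label{power}
B_zz^{s}=s(s+2\nu)z^{s-2}.
\end{equation}

\begin{lemma}\label{lem}
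Let $f(\a,\b)$ be a solution.
\begin{enumerate}
\item[(i)] For each $n\geq0$, the function $f(n+\a,n+\b)$ is a solution.
\item[(ii)] If $f(\b,\b)=0$ for all $\b>0$, then $f$ vanishes on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a=\sqrt\a$ and $b=\sqrt\b$, so that $2\p_u=\p_a+\p_b$ and $2\p_v=\p_a-\p_b$. Then
\begin{equation*}
B_u-B_v=\p_a\p_b+\frac{2\nu+1}{a^2-b^2}\,(a\p_b-b\p_a)
=4ab\left\{\p_\a\p_\b+\frac{\nu+\frac12}{\a-\b}\,(\p_\b-\p_\a)\right\}.
\end{equation*}
The shift $(\a,\b)\mapsto(n+\a,n+\b)$ maps $\Omega$ into itself and does not alter the operator in braces.

(ii) Near $(u,v)=(1,0)$, write $f=\sum_{j\geq0}f_j(u)v^j$, and put $f_{-1}=0$. The hypothesis gives $f_0=0$. Comparing coefficients of $v^{j-2}$ in \eqref{pde}, we obtain
\begin{equation*}
j(j+2\nu)f_j=B_uf_{j-2},\qquad j\geq1.
\end{equation*}
Hence every $f_j$ vanishes, by induction. As $\Omega$ is connected, $f=0$.
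\end{proof}

\section{Proof of Theorem \ref{sym}}\label{proofsym}

By Lemma \ref{lem}(ii), it suffices to show that both sides of \eqref{symeq} are solutions and that they agree when $\a=\b>0$.

By \eqref{ode}, or by \eqref{power} if $n=0$, we have $B_uL_n=\pi^2nL_n=B_vL_n$. Next, for $|v|<|u|$, the hypergeometric series gives $R=\sum_{j\geq0}c_jv^{2j}u^{-2\nu-k-2j}$, where
\begin{equation*}
(2j+2\nu+k)(2j+k)\,c_j=(2j+2)(2j+2\nu+2)\,c_{j+1}.
\end{equation*}
By \eqref{power}, the two sides of this recurrence are the coefficients of $v^{2j}u^{-2\nu-k-2j-2}$ in $B_uR$ and $B_vR$, respectively. Thus $R$ satisfies \eqref{pde} for $|v|<|u|$, and hence on all of $\Omega$ by analyticity. By Lemma \ref{lem}(i), so does each $R(n+\a,n+\b)$. Moreover, uniformly on compact subsets of $\Omega$, as $n\to\infty$,
\begin{align*}
L_n(\a,\b)&=O\bigl(n^{\Re(\nu)/2}e^{-\pi\sqrt n\,(\Re(u)-|\Re(v)|)}\bigr),\\
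R(n+\a,n+\b)&=n^{-\nu-k/2}R(1+\a/n,1+\b/n)=O\bigl(n^{-\Re(\nu)-k/2}\bigr).
\end{align*}
By \eqref{conv}, both series in \eqref{symeq} converge absolutely and locally uniformly. They are therefore solutions.

Now let $\a=\b>0$, so that $v=0$ and $u=2\sqrt\b$. For every $n\geq0$,
\begin{equation*}
L_n(\b,\b)=A\int_0^\infty t^{\nu-1}e^{-\pi\b t-\pi n/t}\,dt,
\qquad A:=\frac{(\pi/4)^\nu}{2\G(\nu+1)}.
\end{equation*}
For $n=0$ this is the gamma integral. For $n\geq1$ it is \eqref{K} with $z=2\pi\sqrt{n\b}$ and with $t$ replaced by $t\sqrt{\b/n}$. Summing over $n$ and applying \eqref{theta}, we find that
\begin{align*}
\sum_{n=0}^\infty r_k(n)L_n(\b,\b)
&=A\int_0^\infty t^{\nu+k/2-1}\sum_{n=0}^\infty r_k(n)e^{-\pi(n+\b)t}\,dt\\
&=\frac{A\,\G(\nu+\frac k2)}{\pi^{\nu+k/2}}\sum_{n=0}^\infty\frac{r_k(n)}{(n+\b)^{\nu+k/2}}.
\end{align*}
Both interchanges of sum and integral are justified, because the same calculation with $\Re(\nu)$ in place of $\nu$ has nonnegative terms and, by \eqref{conv}, a finite result. Since $R(n+\b,n+\b)=2^{-2\nu-k}(n+\b)^{-\nu-k/2}$, the last expression is the right-hand side of \eqref{symeq} at $\a=\b$. \qed

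\section{Proof of Theorem \ref{main}}\label{proofmain}

If $\a=\b$, every term of \eqref{maineq} is zero. Suppose then that $v\neq0$; by hypothesis, $\Re(v)\geq0$. For $x\geq0$, let $u_x$ and $v_x$ be the values of $u$ and $v$ at $(x+\a,x+\b)$, and let $q_x:=v_x/u_x$. Then
\begin{equation}\label{alg}
u_xv_x=uv,\qquad u_x^2+v_x^2=u^2+v^2+4x.
\end{equation}
In particular, $q_x=uv/u_x^2$. We check that, with principal values,
\begin{equation}\label{branch}
q_x^\nu=u^\nu v^\nu u_x^{-2\nu}.
\end{equation}
The function $\arg u+\arg v-2\arg u_x$ is a continuous argument of $q_x$, and it lies in $(-\pi,\pi)$ at $x=0$. So it is enough to see that $q_x$ is never a negative real number. By \eqref{alg},
\begin{equation*}
(u-q_xv)(u-v/q_x)=-4x.
\end{equation*}
If $q_x<0$, both factors would have positive real part, and their product could not lie in $(-\infty,0]$. This proves \eqref{branch}.

Since $1-q_n^2=4\sqrt{n+\a}\sqrt{n+\b}/u_n^2$, it follows from \eqref{R}, \eqref{euler}, and \eqref{branch} that
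\begin{multline*}
u^\nu v^\nu R(n+\a,n+\b)
=\frac{4^{1-k}q_n^\nu}{\sqrt{n+\a}\sqrt{n+\b}}
\left(\frac1{\sqrt{n+\a}}+\frac1{\sqrt{n+\b}}\right)^{k-2}\\
\times\hyp{\nu+1-\frac k2,\,1-\frac k2}{\nu+1}{q_n^2}.
\end{multline*}
Also $u^\nu v^\nu L_0=q_0^\nu/(2\nu)$, and $u^\nu v^\nu L_n=I_\nu(\pi v\sqrt n)K_\nu(\pi u\sqrt n)$ for $n\geq1$. Multiplying \eqref{symeq} by $u^\nu v^\nu$ therefore gives \eqref{maineq}. \qed

\section{Concluding Remarks}\label{conclusion}

For $\a,\b>0$, Poisson's classical formula for the Euler--Poisson--Darboux equation expresses a solution as a weighted mean of its diagonal values between $\b$ and $\a$. For $L_n$, this is the product formula that comes from Gegenbauer's addition theorem \cite[Ch.~XI]{watson}, and so \eqref{maineq} may be viewed as an average of \eqref{popov}. In a related spirit, Dixit and Roy \cite{dr} obtained an analogue of Koshliakov's integral from integrals that contain $K_\nu$ in place of $I_\nu K_\nu$. Lemma \ref{lem} spares us the evaluation of any such average, and it reaches all complex $\a$ and $\b$ in the same step.

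It is suggested at the end of \cite{bdkz} that there may be a similar transformation for products $I_\mu K_\nu$ of unequal orders. After normalization, these products satisfy \eqref{pde} with $\mu$ replacing $\nu$ in $B_v$. For $\mu\neq\nu$, however, that equation is no longer invariant under the shift in Lemma \ref{lem}(i), and so our argument does not extend to this case.

\end{document}
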